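\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{The}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\PQED}{\hfill$\triangle$\medskip}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\bdeg}{bdeg}
\DeclareMathOperator{\hdil}{hdil}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
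\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}

\title{\bf Cohomological Degrees, Flat Extensions\\ and Hilbert Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theorems of Nagata, Lech and Bennett on multiplicities to the homological degree $\hdeg(-)$, the homological Dilworth number $\hdil(-)$ and Gunston's extremal cohomological degree $\bdeg(-)$.

Let $R\to S$ be a flat local homomorphism of Noetherian local rings and let $M$ be a finitely generated $R$-module of dimension $d$. We prove that $\bdeg(M)\le d!\,\bdeg(M\otimes S)$, and that the factor $d!$ is unnecessary if the closed fiber is a complete intersection. We also prove that $\bdeg(-)$ is upper semicontinuous over excellent rings. From the recent solution of Lech's conjecture we deduce that $\hdeg(-)$ and $\hdil(-)$ never decrease under flat local extension and never increase under localization.

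As a consequence, the localizations of an arbitrary Noetherian local ring, excellent or not, have only finitely many Hilbert functions, and their tangent cones have bounded regularity. The same is true of all the local rings over which a given local ring is faithfully flat.
\end{abstract}

\section*{Introduction}

A good measure of a module should survive a change of rings.

\bigskip

Let $(R,\m)$ be a Noetherian local ring with residue field $k$, and let $M$ be a finitely generated $R$-module. The multiplicity $\deg(M)$ passes this test. Nagata \cite{Nagata} showed that it does not increase under localization, given conditions on dimensions and on completions. Bennett \cite{Bennett} studied the semicontinuity of the whole Hilbert function on excellent schemes. For a flat local homomorphism $R\to S$ of rings of dimension $d$, Lech \cite{Lech60} proved
\begin{equation}\label{lech}
\deg(R)\le d!\,\deg(S),
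\end{equation}
and conjectured that the factor $d!$ is superfluous. After the work of Ma \cite{Ma1,Ma2}, the conjecture was proved in a 2026 preprint of OpenAI \cite{OpenAI}.

Outside the Cohen-Macaulay case, however, the multiplicity controls little else. The rings $k[\![x,y]\!]/(x^2,xy^r)$ all have multiplicity $1$, and no two have the same Hilbert function. The cohomological degrees of Doering, Gunston and Vasconcelos \cite{DGV} were designed to repair this. They bound numbers of generators and reduction numbers, and Rossi, Trung and Valla \cite{RTV} showed that a bound on the dimension and on a cohomological degree leaves only finitely many Hilbert functions.

The first example was the homological degree $\hdeg(-)$ of Vasconcelos \cite{V}. Gunston \cite{G} constructed the smallest one, $\bdeg(-)$, as well as a relative of $\hdeg(-)$ built from Dilworth numbers, $\hdil(-)$. Their behavior under passage to tangent cones and initial ideals is studied in \cite{G,NR}. We know of no earlier comparison along a flat map with singular fiber, and that is our subject.

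In Section \ref{sec-hdeg} we show that the inequality of Lech's conjecture holds for the two recursively defined functions.

\begin{The}\label{A}
Let $R\to S$ be a flat local homomorphism and let $\p$ be any prime of $R$. Then
$$\hdeg(M_\p)\le\hdeg(M)\le\hdeg(M\otimes S),\qquad
\hdil(M_\p)\le\hdil(M)\le\hdil(M\otimes S).$$
\end{The}

There is no hypothesis on $R$, on the fiber, or on $\dim M_\p+\dim R/\p$. This is the only one of our theorems which uses \cite{OpenAI}.

Theorem \ref{A} does not bound $\bdeg(M)$ in terms of $\bdeg(M\otimes S)$, because $\hdeg(-)$ is not bounded by any function of $\bdeg(-)$. The ideal $(x,y^r)$ of $k[\![x,y]\!]$ has $\bdeg=2$ and $\hdeg=r+1$. Moreover $\bdeg(-)$ is computed from generic hyperplanes, and a generic hyperplane of $S$ need bear no relation to the elements of $R$. Section \ref{sec-bdeg} overcomes this and proves the analogue of (\ref{lech}).

\begin{The}\label{B}
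Let $R\to S$ be a flat local homomorphism and let $d=\dim M$. Then
$$\bdeg(M)\le d!\,\bdeg(M\otimes S).$$
If $S/\m S$ is a complete intersection, or if $d\le2$, then $\bdeg(M)\le\bdeg(M\otimes S)$.
\end{The}

The constant involves neither the embedding dimensions nor the length of the fiber. Along the way we obtain the analogue of Bennett's theorem.

\begin{The}\label{C}
Let $M$ be a finitely generated module over an excellent ring $A$. Then $\p\mapsto\bdeg(M_\p)$ is upper semicontinuous on $\Spec A$. If $M$ is a module of dimension $d$ over an arbitrary local ring, then $\bdeg(M_\p)\le d!\,\bdeg(M)$ for all primes $\p$.
\end{The}

In Section \ref{sec-hilb} we draw a conclusion in which cohomological degrees no longer appear.

\begin{The}\label{D}
Fix a Noetherian local ring $S$. Consider all local rings $R$ which admit a flat local homomorphism to a localization $S_\q$. These rings have only finitely many Hilbert functions, and their tangent cones have bounded Castelnuovo-Mumford regularity. In particular, the rings $S_\q$ have only finitely many Hilbert functions.
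\end{The}

For excellent $S$, the last assertion is a classical consequence of Noetherian induction. That argument needs open regular loci, which a local ring need not have. The assertion fails for Noetherian rings which are not local, by the examples of Hochster \cite{Hochster}.

Theorem \ref{D} bears on the problem of Lech \cite{Lech64} and Hironaka \cite{Hironaka}, which asks whether $\ell(R/\m^j)\le\ell(S/\n^j)$ for every flat local homomorphism $(R,\m)\to(S,\n)$. Larfeldt and Lech \cite{LL} showed that this is equivalent to the corresponding inequality for localization in arbitrary local rings. We do not solve that problem. Nor would its solution immediately give Theorem \ref{D}, since infinitely many Hilbert functions can lie below a given one, as the rings $k[\![x,y]\!]/(x^2,xy^r)$ show. We have also been unable to remove the factor $d!$ from Theorem \ref{B} in general. Problem \ref{prob} explains how the two questions are connected.

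\section{Preliminaries}

Rings are Noetherian and modules are finitely generated, apart from injective modules and local cohomology. Our general references are \cite{BH} and \cite{Mat}.

\subsection{Notation and Flatness}

We write $\Gamma(M)=H^0_\m(M)$, $\overline M=M/\Gamma(M)$ and $h(M)=\ell(\Gamma(M))$. An element $x\in\m$ is {\em filter-regular} on $M$ if $[0:x]_M$ has finite length, that is, if $x$ is a nonzerodivisor on $\overline M$. We put $R(u)=R[u]_{\m R[u]}$.

Let $(R,\m)\to(S,\n)$ be flat and local. A sequence in $\n$ which is regular on $S/\m S$ is regular on $M\otimes S$ for every $M\ne0$, and the quotient of $S$ by it is flat over $R$ \cite[Section 22]{Mat}. If $S/\m S$ has finite length $r$, then $\Gamma(M\otimes S)=\Gamma(M)\otimes S$ has length $r\,h(M)$. In this case $\dim_S(M\otimes E)=\dim M$ for every nonzero $S$-module $E$ which is flat over $R$ \cite[Theorem A.11]{BH}.

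\subsection{Multiplicities}

\begin{Proposition}\label{mult}
Let $R\to S$ be flat and local with Artinian closed fiber, and let $d=\dim M$.
\begin{enumerate}
\item {\em (Lech \cite{Lech60})} $\deg(M)\le d!\,\deg(M\otimes S)$, and $\deg(M)\le\deg(M\otimes S)$ if $d\le2$.
\item {\em (\cite[Theorem 1.1]{OpenAI})} $\deg(M)\le\deg(M\otimes S)$ for all $d$.
\end{enumerate}
\end{Proposition}

The sources treat rings. For modules, take a prime filtration of $M$ and apply them to the maps $R/\p\to S/\p S$.

\begin{Proposition}\label{nagata}
{\em (Nagata \cite[(40.1)]{Nagata})} If $R$ is complete and $\dim M_\p+\dim R/\p=\dim M$, then $\deg(M_\p)\le\deg(M)$.
\end{Proposition}

Here the module case follows from that of domains by the associativity formula.

\begin{Proposition}\label{lechineq}
{\em (Lech \cite{Lech60})} Let $P$ be a regular local ring of dimension $i$ with infinite residue field, and let $I$ be an ideal of finite colength. Then $I$ contains a system of parameters $\phi_1,\dots,\phi_i$ with $\ell(P/(\phi))\le i!\,\ell(P/I)$.
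\end{Proposition}

Indeed, a minimal reduction of $I$ has colength $e(I;P)$, and $e(I;P)\le i!\,\ell(P/I)$.

\subsection{The Homological Degree and the Homological Dilworth Number}

Suppose that $R$ is a quotient of a Gorenstein local ring $G$ of dimension $n$, and put $K^j(M)=\Ext_G^{n-j}(M,G)$. If $R$ is complete, this is the Matlis dual of $H^j_\m(M)$. We have $\dim K^j(M)\le j$ and
$$K^j(M)_\p\cong K^{j-\dim R/\p}(M_\p).$$
For $d=\dim M$, the module $K^d(M)$ has dimension $d$ and the same length as $M$ at each prime of dimension $d$. So $\deg K^d(M)=\deg M$.

The {\em Dilworth number} $\dil(M)$ of a module of finite length is the largest number of generators $\nu(N)$ required by a submodule $N$. Let $\delta$ stand for either $\hdeg$ or $\hdil$. In dimension $0$, $\delta(M)$ is $\ell(M)$ or $\dil(M)$, respectively. In dimension $d>0$,
\begin{equation}\label{delta}
\delta(M)=\deg(M)+\sum_{j=0}^{d-1}\binom{d-1}{j}\,\delta(K^j(M)).
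\end{equation}
These numbers are unchanged by completion. Over an arbitrary local ring they are defined by completing.

\subsection{Generic Hyperplanes and the Extremal Cohomological Degree}

Let $k$ be infinite. A statement holds for {\em generic} $x\in\m$ if it holds whenever the class of $x$ lies in a suitable nonempty Zariski-open subset of $\m/\m^2$. The following is \cite[Theorem 3.1.2, Propositions 2.2.1 and 3.2.1]{G}.

\begin{Proposition}\label{gun}
{\em (Gunston)} There is a unique function $\bdeg(-)$ with the following properties.
\begin{enumerate}
\item $\bdeg(M)\ge\deg(M)$, with equality if $M$ is Cohen-Macaulay.
\item $\bdeg(M)=\bdeg(M/L)+\ell(L)$ for every submodule $L$ of finite length.
\item A generic $x\in\m$ is filter-regular on $M$, and $\bdeg(M)=\bdeg(M/xM)+\ell(x\Gamma(M))$.
\end{enumerate}
\end{Proposition}

By uniqueness, the value on an $R/I$-module is the same over $R$ and over $R/I$. We also need a result which goes back to Watanabe and Rees \cite{W}; see \cite[Lemma 3.1.5 and Corollary 3.1.6]{G}.

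\begin{Proposition}\label{wat}
If $\dim M\le1$, then a generic $x$ minimizes $\ell(M/xM)$ among all $x\in\m$.
\end{Proposition}

If $k$ is finite, we define $\bdeg(M)=\bdeg(M\otimes R(u))$. By Lemma \ref{regfiber} below, this equation also holds when $k$ is infinite.

\section{The Homological Degree, $\hdeg$, and its Variant, $\hdil$}\label{sec-hdeg}

In this section $\delta$ denotes $\hdeg$ or $\hdil$, and we prove Theorem \ref{A}. The first lemma is a direct consequence of Nagata's theorem, and we claim no novelty for it.

\begin{Lemma}\label{hloc}
If $R$ is complete, then $\delta(M_\p)\le\delta(M)$ for every prime $\p$.
\end{Lemma}

\proof We use induction on $d=\dim M$, and may assume that $\p\ne\m$ and $M_\p\ne0$. Put $a=\dim M_\p$, $b=\dim R/\p$ and $c=a+b$, so that $1\le c\le d$. Then
\begin{equation}\label{hl}
\delta(M_\p)\le\deg(M_\p)+\sum_{j=0}^{a-1}\binom{a-1}{j}\,\delta(K^{j+b}(M)_\p).
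\end{equation}
(If $a=0$, the sum is empty and we are using $\dil\le\ell$.) We have $\binom{a-1}{j}\le\binom{d-1}{j+b}$. So, by induction, the sum in (\ref{hl}) is at most the part of the sum in (\ref{delta}) with indices $b,\dots,c-1$.

The module $K^c(M)_\p=K^a(M_\p)$ has dimension $a$, and hence $K^c(M)$ has dimension $c$. By Proposition \ref{nagata},
$$\deg(M_\p)=\deg(K^c(M)_\p)\le\deg K^c(M).$$
If $c=d$, the right side is $\deg(M)$. If $c<d$, it is at most $\delta(K^c(M))$, which occurs in (\ref{delta}) with a positive coefficient and has not yet been used. \QED

When the closed fiber is not Gorenstein, $K^j(-)$ does not commute with flat extension. The next lemma identifies the twist, and shows that it is invisible to multiplicities.

\begin{Lemma}\label{dagger}
Let $R\to S$ be a flat local homomorphism of complete rings with Artinian closed fiber. Let $E\ne0$ be an $S$-module which is flat over $R$. Then there is an $S$-module $E^\dagger\ne0$, flat over $R$, such that for all $R$-modules $M$ and all $j$,
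$$K^j(M\otimes E)\cong K^j(M)\otimes E^\dagger\qquad\mbox{and}\qquad\deg(M\otimes E^\dagger)=\deg(M\otimes E).$$
\end{Lemma}

\proof Let $I_R$ and $I_S$ be the injective envelopes of the residue fields, and put $E^\dagger=\Hom_S(I_R\otimes_RE,I_S)$. The module $I_R\otimes E$ is $\n$-power torsion, and $\Hom_R(k,I_R\otimes E)\cong E/\m E$ is nonzero of finite length. So $I_R\otimes E$ is a nonzero Artinian $S$-module, and $E^\dagger$ is nonzero and finitely generated.

Since $E$ is flat and $I_S$ is injective, for each finitely generated $R$-module $N$ we have a natural isomorphism
$$N\otimes_RE^\dagger\cong\Hom_S(\Hom_R(N,I_R)\otimes_RE,\,I_S).$$
The right side is exact in $N$, so $E^\dagger$ is flat. Taking $N=K^j(M)$ and using $H^j_\n(M\otimes E)\cong H^j_\m(M)\otimes E$ gives the first formula.

By additivity, it suffices to prove the second formula for $M=R/\p$, of dimension $d$. The module $K^d(M)$ has support $V(\p)$ and length $1$ at $\p$. Therefore
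$$\deg(M\otimes E^\dagger)=\deg(K^d(M)\otimes E^\dagger)=\deg K^d(M\otimes E)=\deg(M\otimes E).$$ \QED

\noindent{\bf Proof of Theorem \ref{A}.} Suppose first that $R$ and $S$ are complete and the closed fiber is Artinian. We show by induction on $\dim M$ that $\delta(M)\le\delta(M\otimes E)$ for every $E$ in the sequence $S,S^\dagger,S^{\dagger\dagger},\dots$

In dimension $0$ we have $\ell(M\otimes E)\ge\ell(M)$. Also $\dil(M\otimes E)\ge\dil(M)$, because a submodule $N$ of $M$ gives a submodule $N\otimes E$ of $M\otimes E$ with $\nu(N)\nu_S(E)$ generators. In dimension $d>0$, Lemma \ref{dagger} gives
$$\delta(M\otimes E)=\deg(M\otimes S)+\sum_{j=0}^{d-1}\binom{d-1}{j}\,\delta(K^j(M)\otimes E^\dagger).$$
By Proposition \ref{mult}(2) and induction, each term is at least the corresponding term of (\ref{delta}). \PQED

The case of an Artinian fiber follows by completing. In general, let $\q$ be a minimal prime over $\m\hat S$. Then $R\to\hat S_\q$ is flat with Artinian fiber, so by Lemma \ref{hloc},
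$$\delta(M)\le\delta(M\otimes\hat S_\q)\le\delta(M\otimes\hat S)=\delta(M\otimes S).$$
Finally, given $\p$, choose a prime $\q$ of $\hat R$ lying over it. The map $R_\p\to\hat R_\q$ is flat and local, so $\delta(M_\p)\le\delta(\hat M_\q)\le\delta(\hat M)=\delta(M)$. \QED

\section{The Extremal Cohomological Degree, $\bdeg$}\label{sec-bdeg}

\subsection{Special Hyperplanes}

\begin{Lemma}\label{regfiber}
If $R\to S$ is flat and local with regular closed fiber, then $\bdeg(M\otimes S)=\bdeg(M)$.
\end{Lemma}

\proof Suppose that $k$ is infinite. If the fiber has positive dimension, a generic $y\in\n$ is a regular parameter of the fiber. Then $y$ is regular on $M\otimes S$, and $S/yS$ is flat over $R$ with regular fiber. By Proposition \ref{gun}(3) we may replace $S$ by $S/yS$. Thus we may assume that $\n=\m S$.

Now tensoring with $S$ preserves lengths, and $\m/\m^2$ is Zariski dense in $\n/\n^2$. So some $x\in\m$ is generic for both $M$ and $M\otimes S$, and we conclude by Proposition \ref{gun}(3) and induction on $\dim M$. For finite $k$, apply this to $R(u)\to S(u)$. \QED

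In particular $\bdeg(-)$ is unchanged by completion. In the proofs below we may also pass to $R(u)$ and $S(u)$, and so assume that residue fields are infinite.

The axioms for a cohomological degree say that a generic hyperplane section does not raise it. For $\bdeg(-)$, no regular hyperplane section lowers it. The proof interchanges two hyperplanes, a device taken from Gunston's proof that $\bdeg(-)$ exists.

\begin{Proposition}\label{special}
If $x\in\m$ is regular on $M$, then $\bdeg(M)\le\bdeg(M/xM)$. More generally, if $x$ is filter-regular on $M$, then $\bdeg(M)\le\bdeg(M/xM)+\ell(x\Gamma(M))$.
\end{Proposition}

\proof The second assertion follows from the first, applied to $\overline M$, by the exact sequence
$$0\to\Gamma(M)/x\Gamma(M)\to M/xM\to\overline M/x\overline M\to0.$$
To prove the first, we take $R$ complete and use induction on $d=\dim M$. If $d=1$, then $M$ is Cohen-Macaulay and $\deg(M)\le\ell(M/xM)$.

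Let $d\ge2$, put $K=K^1(M)$, and choose $t$ generic for $M$, $M/xM$ and $K$. Both $[0:x]_{M/tM}$ and $[0:t]_{M/xM}$ are isomorphic to the Koszul homology $H_1(x,t;M)$, so $x$ is filter-regular on $M/tM$. By induction and Proposition \ref{gun}(3),
\begin{align*}
\bdeg(M)=\bdeg(M/tM)&\le\bdeg(M/(x,t)M)+\ell(x\Gamma(M/tM)),\\
\bdeg(M/xM)&=\bdeg(M/(x,t)M)+\ell(t\Gamma(M/xM)).
\end{align*}
Since $K^0(M)=0$, the Matlis duals of $\Gamma(M/tM)$ and $\Gamma(M/xM)$ are $K/tK$ and $K/xK$. So the last terms in these two lines are
$$\ell(K/tK)-\ell(K/(x,t)K)\qquad\mbox{and}\qquad\ell(K/xK)-\ell(K/(x,t)K).$$
As $\dim K\le1$, Proposition \ref{wat} shows that the first is at most the second. \QED

\begin{Corollary}\label{ci}
If $R\to S$ is flat and local and $S/\m S$ is a complete intersection, then $\bdeg(M)\le\bdeg(M\otimes S)$.
\end{Corollary}

\proof Take a Cohen factorization \cite{AFH}: a flat local map $R\to T$ with regular closed fiber, followed by a surjection $T\to\hat S$ with kernel $J$. By flatness of $\hat S$, the kernel of $T/\m T\to\hat S/\m\hat S$ is $J/\m J$. Hence $J$ is generated by a sequence which is regular on $T/\m T$, and so on $M\otimes T$. Apply Lemma \ref{regfiber} and Proposition \ref{special}. \QED

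\subsection{Localization and Semicontinuity}

\begin{Theorem}\label{bloc}
If $R$ is an excellent local ring, then $\bdeg(M_\p)\le\bdeg(M)$ for every prime $\p$.
\end{Theorem}

\proof Using a saturated chain of primes, we may assume that $\dim R/\p=1$. The normalization $D$ of $R/\p$ is finite over it, so there is a surjection $R[Z_1,\dots,Z_s]\to D$. Let $\p'$ be its kernel, and let $R'$ be the localization of $R[Z]$ at the preimage of a maximal ideal of $D$. The maps $R\to R'$ and $R_\p\to R'_{\p'}$ are flat and local with regular fibers. By Lemma \ref{regfiber} we may replace $(R,\p)$ by $(R',\p'R')$. Thus $R/\p$ is a discrete valuation ring.

We use induction on $\dim M$, and may assume that $M_\p\ne0$ and $\depth M>0$. Let $N=H^0_\p(M)$. The associated primes of $N$ and of $M/N$ are among those of $M$. So for generic $t$ the sequence
$$0\to N/tN\to M/tM\to(M/N)/t(M/N)\to0$$
is exact, and $\ell(N/tN)=\ell(N_\p)$. Hence $\bdeg(M)=\ell(N_\p)+\bdeg(M/N)$. Since also $\bdeg(M_\p)=\ell(N_\p)+\bdeg((M/N)_\p)$, we may assume that $N=0$. Then no associated prime of $M$ contains $\p$.

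Choose $t$ generic for $M$, with $\p+(t)=\m$. The map $\p/\m\p\to\m/(\m^2+(t))$ is surjective, and each associated prime of $M$ cuts out a proper subspace of $\p/\m\p$. So there is an $x\in\p$ which is regular on $M$ and generic for the $R/tR$-module $M/tM$. As in Proposition \ref{special}, $t$ is then filter-regular on $M/xM$. Put $M'=\overline{M/xM}$. We have
\begin{align*}
\bdeg(M_\p)&\le\bdeg(M'_\p)&&\mbox{by Proposition \ref{special} over $R_\p$,}\\
&\le\bdeg(M')&&\mbox{by induction,}\\
&\le\bdeg(M'/tM')&&\mbox{by Proposition \ref{special},}\\
&\le\bdeg(M/(x,t)M)&&\mbox{by Proposition \ref{gun}(2),}\\
&\le\bdeg(M/tM)=\bdeg(M)&&\mbox{by Proposition \ref{gun}(3).}
\end{align*} \QED

\begin{Theorem}\label{usc}
If $M$ is a module over an excellent ring $A$, then the set of primes $\q$ with $\bdeg(M_\q)\le b$ is open, for every $b$.
\end{Theorem}

\proof The set is stable under generization by Theorem \ref{bloc}. By Nagata's criterion \cite[Theorem 24.2]{Mat}, it suffices to show, for each prime $\p$, that $\bdeg(M_\q)\le\bdeg(M_\p)$ for $\q$ in a nonempty open subset of $V(\p)$. We may assume that $\p$ is not maximal, so its residue field is infinite. We are free to invert elements outside $\p$, so we may assume that $A/\p$ is regular. For $\q\supseteq\p$, let ${\bf z}$ be a sequence in $A_\q$ which lifts a regular system of parameters of $(A/\p)_\q$.

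\smallskip\noindent{\bf Claim.} After inverting an element outside $\p$, for all $\q\supseteq\p$ the positive Koszul homology of ${\bf z}$ on $M_\q$ vanishes, and $\bdeg(M_\q/{\bf z}M_\q)\le\bdeg(M_\p)$.

\smallskip\noindent{\bf Proof of Claim.} We use induction on $\dim M_\p$. Let $N=H^0_\p(M)$ and $M'=M/N$. We may assume that $N$ has a filtration by $\ell(N_\p)$ copies of $A/\p$. Then the Claim holds for $N$, with $\ell(N_\q/{\bf z}N_\q)=\ell(N_\p)$. If $M'_\p=0$, we may assume that $M'=0$, and we are done.

Otherwise choose $x\in\p$ which generates the same ideal of $A_\p$ as a generic element for $M'_\p$. We may assume that $x$ is regular on $M'$ and, by induction, that the Claim holds for $M'/xM'$. Then $x,{\bf z}$ is a regular sequence on $M'_\q$, and hence so is ${\bf z},x$. By Proposition \ref{special},
$$\bdeg(M'_\q/{\bf z}M'_\q)\le\bdeg(M'_\q/({\bf z},x)M'_\q)\le\bdeg(M'_\p/xM'_\p)=\bdeg(M'_\p).$$
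The sequence $0\to N_\q\to M_\q\to M'_\q\to0$ stays exact modulo ${\bf z}$. Adding $\ell(N_\p)$ to both sides gives the Claim. \PQED

The theorem follows, because $\bdeg(M_\q)\le\bdeg(M_\q/{\bf z}M_\q)$ by Proposition \ref{special}. \QED

\subsection{Arbitrary Flat Extensions}

We now prove Theorem \ref{B}. The plan is to compare generic hyperplanes of $R$ with those of $S$ through a third family, the generic elements of $\m S$. We first show that these behave exactly like the generic elements of $\m$. We then deform them to a complete intersection in the hyperplanes of $S$.

Fix minimal generators $t_1,\dots,t_n$ of $\m$ and an integer $i\ge1$. For an $i\times n$ matrix $s$ over an $R$-algebra, let $s\cdot t$ be the sequence of the $i$ elements $\sum_\alpha s_{j\alpha}t_\alpha$. Let $z$ be an $i\times n$ matrix of indeterminates.

\begin{Lemma}\label{generic}
There are an integer $\rho_i(M)$ and a nonzero polynomial $g\in k[z]$ with the following property. Let $R\to S$ be flat and local with closed fiber of finite length $r$. Let $s$ be a matrix over $S$ whose residue $\bar s$ modulo $\n$ satisfies $g(\bar s)\ne0$. Then
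$$h\big((M\otimes S)/(s\cdot t)(M\otimes S)\big)=r\,\rho_i(M).$$
\end{Lemma}

\proof Regard $S$ as an $R[z]$-algebra by $z\mapsto s$. Let $\cN$ be an $R[z]$-module. By generic freeness \cite[Theorem 24.1]{Mat}, applied to $\gr_\m\cN$, there is a nonzero $g\in k[z]$ such that every $P_j=\m^j\cN/\m^{j+1}\cN$ becomes projective over $k[z]_g$. Suppose that $g(\bar s)\ne0$. Since $S$ is flat over $R$,
$$\Tor_a^{R[z]}(P_j,S)\cong\Tor_a^{k[z]}(P_j,S/\m S).$$
This is zero for $a>0$, and has length $r\cdot\rank P_j$ for $a=0$. There are two consequences.

\begin{enumerate}
\item[(a)] If a power of $\m$ kills $\cN$, then $\ell(\cN\otimes_{R[z]}S)=r\sum_j\rank P_j$.
\item[(b)] $\Tor_1^{R[z]}(\cN,S)=0$.
\end{enumerate}
To see (b), note that this module is the first homology of the Koszul complex $C$ of $z-s$ on $\cN\otimes_RS$. The first homology of $C/\m^jC$ vanishes for all $j$, so every $1$-cycle of $C$ is a boundary modulo $\m^jC_1$. Localize at the maximal ideal $(\n,z-s)$ of $S[z]$ and apply Krull's intersection theorem.

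Now put $\cM=M[z]/(z\cdot t)M[z]$, $\cL=H^0_\m(\cM)$ and $\cN=\cM/\cL$. No associated prime of $\cN$ contains $\m$, so some $w\in\m$ is a nonzerodivisor on $\cN$. Choose one $g$ which serves for $\cL$, $\cN$ and $\cN/w\cN$. By (b), the sequence
$$0\to\cL\otimes_{R[z]}S\to\cM\otimes_{R[z]}S\to\cN\otimes_{R[z]}S\to0$$
is exact, and $w$ is a nonzerodivisor on its last term. So the first term is the largest submodule of finite length of the second. Its length is given by (a). \QED

Taking $S=R$, we see that $\rho_i(M)=h(M/(x_1,\dots,x_i)M)$ for a generic $i$-tuple in $\m$.

\begin{Lemma}\label{semi}
Let $T$ be a local ring and let $\q$ be a prime such that $T/\q$ is a discrete valuation ring with parameter $u\in T$. If $u$ is filter-regular on a $T$-module $Q$, then $h(Q_\q)\le h(Q/uQ)$.
\end{Lemma}

\proof The surjection $Q/uQ\to\overline Q/u\overline Q$ has kernel of finite length, so we may assume that $u$ is a nonzerodivisor on $Q$. Let $N=H^0_\q(Q)$. Then $u$ is a nonzerodivisor on $N$ and on $Q/N$. Hence $N/uN$ embeds in $Q/uQ$, and its length is $\ell(N_\q)=h(Q_\q)$. \QED

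The next proposition is the heart of the argument. As in (\ref{lech}), the factorial comes from Proposition \ref{lechineq}.

\begin{Proposition}\label{key}
Let $k$ be infinite, and let $R\to S$ be flat and local with Artinian closed fiber. Put $M'=M\otimes S$. If ${\bf y}=y_1,\dots,y_i$ is any filter-regular sequence on $M'$, then
$$\rho_i(M)\le i!\,h(M'/{\bf y}M').$$
\end{Proposition}

\proof Let $r$ be the length of $S/\m S$. This Artinian ring contains a field, and so has a coefficient field $l$. Let $I$ be the kernel of the map $l[Y]=l[Y_1,\dots,Y_i]\to S/\m S$ which sends $Y_j$ to $y_j$. It is $(Y)$-primary of colength at most $r$. So is the ideal $I^*$ generated by the forms of lowest degree of the elements of $I$. By Proposition \ref{lechineq}, there are $\phi_1,\dots,\phi_i\in I^*$ with
$$e:=\ell\big(l[Y]_{(Y)}/(\phi)\big)\le i!\,r.$$

Each nonzero homogeneous component of $\phi_j$, say of degree $b\ge1$, is the lowest form of an element of $I$. Lift the coefficients of that element to $S$. We obtain $\Psi_{jb}\in S[Y]$, with no terms of degree less than $b$, such that $\Psi_{jb}({\bf y})\in\m S$. Let $g$ be as in Lemma \ref{generic}, and choose a matrix $a$ over $R$ such that the form of highest degree of $g$ does not vanish at $\bar a$. With a new variable $u$, put
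$$F_j(u,Y)=\sum_bu^{-b}\Psi_{jb}(uY)+u\sum_\alpha a_{j\alpha}t_\alpha\ \in\ S[u,Y].$$
Let $T=S[u,Y]_{(\n,u,Y)}$ and $\q=(\n,Y)T$, and define
$$Q=(M\otimes T)\big/({\bf y}-uY,\ F_1,\dots,F_i)(M\otimes T).$$
We compute both sides of Lemma \ref{semi} for $Q$.

\smallskip\noindent{\em The generic member.} At $\q$ the element $u$ is a unit, and $T_\q/({\bf y}-uY)\cong S(u)$. Thus $Q_\q$ is the quotient of $M\otimes S(u)$ by the elements $F_j(u,{\bf y}/u)$. Since $\Psi_{jb}({\bf y})\in\m S$, these elements form a sequence $s\cdot t$ with
$$s=ua+\sum_{b\ge1}u^{-b}c_b$$
for some matrices $c_b$ over $S$. By the choice of $a$, the Laurent polynomial $g(\bar s)\in l(u)$ has a nonzero term of degree $\deg g$. The map $R\to S(u)$ is flat with closed fiber of length $r$. So Lemma \ref{generic} gives
$$h(Q_\q)=r\,\rho_i(M).$$ \PQED

\noindent{\em The special member.} Modulo $\n$ we have $F_j(0,Y)=\phi_j$, and these form a regular sequence in $l[Y]_{(Y)}$. Hence $B=S[Y]_{(\n,Y)}/(F(0,Y))$ is flat over $S$, with closed fiber of length $e$. Since $Q/uQ\cong(M'/{\bf y}M')\otimes_SB$, we have
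$$h(Q/uQ)=e\,h(M'/{\bf y}M').$$
Moreover, $[0:u]_Q$ is a quotient of the Koszul homology $H_1({\bf y}-uY,F,u;M\otimes T)$. The sequence $u,F$ is regular on $M\otimes T$, so this homology is $H_1({\bf y};M')\otimes_SB$. It has finite length because ${\bf y}$ is filter-regular. So $u$ is filter-regular on $Q$. \PQED

Lemma \ref{semi} now gives $r\,\rho_i(M)\le i!\,r\,h(M'/{\bf y}M')$. \QED

\noindent{\bf Proof of Theorem \ref{B}.} The case of a complete intersection fiber is Corollary \ref{ci}. In general, let $\q$ be a minimal prime over $\m\hat S$. Complete local rings are excellent, so $\bdeg(M\otimes\hat S_\q)\le\bdeg(M\otimes S)$ by Theorem \ref{bloc}. We may therefore assume that the closed fiber is Artinian. Since $h(M)\le h(M\otimes S)$, we may also assume that $d\ge1$ and $\depth M>0$. Put $M'=M\otimes S$.

Choose $x_1,\dots,x_{d-1}\in\m$ in succession, each generic for the quotient of $M$ by its predecessors, and put $M^{(i)}=M/(x_1,\dots,x_i)M$. At each step we may also require that none of the polynomials of Lemma \ref{generic} vanish identically after substituting the rows chosen so far. Then $h(M^{(i)})=\rho_i(M)$ for $1\le i\le d-1$. Generic elements are superficial, so $M^{(d-1)}$ has dimension $1$ and multiplicity $\deg(M)$. By Proposition \ref{gun},
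$$\bdeg(M)=\deg(M)+h(M^{(d-1)})+\sum_{i=0}^{d-2}\ell\big(x_{i+1}\Gamma(M^{(i)})\big)\le\deg(M)+\sum_{i=1}^{d-1}\rho_i(M).$$

Similarly choose $y_1,\dots,y_{d-1}\in\n$ generic for $M'$. For $i\le d-1$, the module $N=M'/(y_1,\dots,y_i)M'$ has positive dimension and multiplicity $\deg(M')$. So
$$\deg(M')+h(N)\le\bdeg(N)\le\bdeg(M').$$
Proposition \ref{key} now yields
$$\bdeg(M)-\deg(M)\le\Big(\sum_{i=1}^{d-1}i!\Big)\big(\bdeg(M')-\deg(M')\big).$$
The sum of factorials is at most $d!$, and is at most $1$ if $d\le2$. Proposition \ref{mult}(1) finishes the proof. \QED

\noindent{\bf Proof of Theorem \ref{C}.} The first assertion is Theorem \ref{usc}. For the second, let $\q$ be a prime of $\hat R$ lying over $\p$. By Theorems \ref{B} and \ref{bloc},
$$\bdeg(M_\p)\le d!\,\bdeg(\hat M_\q)\le d!\,\bdeg(\hat M)=d!\,\bdeg(M).$$ \QED

\begin{Problem}\label{prob}
Can the factor $i!$ be removed from Proposition \ref{key}?
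\end{Problem}

An affirmative answer would settle the problem of Lech and Hironaka for Artinian fibers. Indeed, let $R$ and $S$ be complete, with $\n=\m S+(w_1,\dots,w_i)$. Apply the proposition to $R[\![X_1,\dots,X_i]\!]\to S[\![X_1,\dots,X_i]\!]$, with $M=R[\![X]\!]/(\m,X)^j$ and ${\bf y}=X-w$. Then $\rho_i(M)=\ell(R/\m^j)$ and $M'/{\bf y}M'=S/\n^j$.

\section{Bounding Hilbert Functions}\label{sec-hilb}

We use the following theorem \cite[Theorem 3.3 and Corollary 4.3]{RTV}. It holds for any cohomological degree, and extends the result of Srinivas and Trivedi \cite{ST} for Cohen-Macaulay rings.

\begin{Proposition}\label{rtv}
{\em (Rossi, Trung, Valla)} Given $d$ and $b$, the local rings $R$ with $\dim R\le d$ and $\bdeg(R)\le b$ have only finitely many Hilbert functions, and $\reg\gr_\m(R)$ is bounded by a function of $d$ and $b$.
\end{Proposition}

The source assumes positive dimension and an infinite residue field. In dimension $0$ the statement is clear, and passage to $R(u)$ changes none of the invariants.

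\bigskip

\noindent{\bf Proof of Theorem \ref{D}.} Let $d=\dim S$, and let $R\to S_\q$ be flat and local. Choose a prime $\q'$ of $\hat S$ lying over $\q$. Then $R\to\hat S_{\q'}$ is flat and local, and $\dim R\le d$. By Theorems \ref{B} and \ref{bloc},
$$\bdeg(R)\le d!\,\bdeg(\hat S_{\q'})\le d!\,\bdeg(S).$$
Apply Proposition \ref{rtv}. \QED

Observe that the finite list of Hilbert functions depends only on the two integers $\dim S$ and $\bdeg(S)$.

\begin{Corollary}\label{modules}
Let $M$ be a module over any local ring $R$. As $\p$ ranges over $\Spec R$, the modules $M_\p$ have only finitely many Hilbert functions, and $\reg\gr_\p(M_\p)$ is bounded.
\end{Corollary}

\proof Apply Theorem \ref{D} to $R$ and to the trivial extension $R\ltimes M$. The tangent cone of $R_\p\ltimes M_\p$ is $\gr_\p(R_\p)\oplus\gr_\p(M_\p)[-1]$. \QED

Our last application is a uniform Artin-Rees theorem. It should be compared with the theorem of Duncan and O'Carroll \cite{DO} for the maximal ideals of an excellent ring.

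\begin{Corollary}
Let $N\subseteq M$ be modules over any local ring $R$. There is an integer $c$ such that, for every prime $\p$ and every $j\ge c$,
$$\p^jM_\p\cap N_\p=\p^{j-c}(\p^cM_\p\cap N_\p).$$
\end{Corollary}

\proof By Corollary \ref{modules} there is a $c$ which exceeds the regularities of $\gr_\p(M_\p)$ and $\gr_\p((M/N)_\p)$ for all $\p$. The kernel of the surjection between these two modules then has regularity at most $c$, so it is generated in degrees at most $c$. Writing $N_j=\p^jM_\p\cap N_\p$, this says that $N_j=\p^{j-c}N_c+N_{j+1}$ for $j\ge c$. By iteration, $N_j\subseteq\p^{j-c}N_c+\p^aM_\p$ for every $a$. Krull's intersection theorem gives the result. \QED

\end{document}
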